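\documentclass[aps,prl,10pt,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\grad}{\nabla}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact Phase Equilibria in Scalar Active Matter with Nonlocal Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coexisting densities of motility-induced phase separation (MIPS) are usually computed from a gradient expansion, which is controlled only near the critical point. For a class of nonlocal theories of scalar active matter, we obtain them to all orders in gradients, from an equal-area rule that does not involve the interaction kernel. The square-gradient generalized thermodynamics of MIPS is a special case. For quorum-sensing active particles, the rule is exact at the level of the mean-field kinetic equation, for any persistence length and in any dimension. It gives the binodals of a standard model in closed form, and shows that gradient theories can err by an arbitrarily large factor. For nonreciprocal mixtures, we construct an exact generalized pressure when the matrix of sensing strengths is symmetrizable. When a positive matrix is not, we show that the coexistence conditions cannot in general be kernel independent.
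\end{abstract}

\maketitle

Self-propelled particles linger where they are slow~\cite{Schnitzer}. If crowding is what slows them down, a uniform suspension can split into a dense liquid and a dilute gas~\cite{Tailleur,CatesRev}. This motility-induced phase separation (MIPS) occurs for particles that collide~\cite{Fily,Redner}, and for quorum-sensing active particles (QSAPs), whose speed responds to the density within a sensing range~\cite{Tailleur,CatesEPL}. It has become a test case for theories of phase coexistence without detailed balance.

The main difficulty is that the binodals depend on the terms that shape the interface~\cite{Wittkowski}. Solon {\it et al.}~\cite{Solon,SolonNJP} overcame it at square-gradient order, by a common tangent construction in a transformed density $R(\rho)$. Related constructions have since been given for Active Model B+~\cite{Tjhung} and from mechanical balance laws~\cite{Omar}. The most complete one, due to Burekovi\'c {\it et al.}~\cite{Burekovic}, covers every isotropic density equation with up to four gradients. As these authors note, a fully predictive theory would have to avoid the gradient expansion, since interfaces far from criticality are no wider than the interaction range.

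Results that need no such expansion are available when the steady state happens to obey differential equations. This is so for some active lattice gases~\cite{Kourbane}, and for cells that follow a diffusing chemical, where Weyer {\it et al.} derived an area balance~\cite{Weyer}. For mixtures, a question left open in Ref.~\cite{Solon}, there is a criterion for a large-scale mapping to equilibrium~\cite{Dinelli}, and there are constructions for local and square-gradient theories~\cite{Chiu,Greve,Duan}. To our knowledge, the exact binodals of QSAPs with a general speed law and sensing kernel have not been obtained, even for one species in mean field.

Here we obtain them. We reduce the steady states of a class of nonlocal active theories to an integral equation familiar from neural networks, for which Ermentrout and McLeod found that fronts stand still under an equal-area condition~\cite{EM}. This yields a construction that contains that of Ref.~\cite{Solon}, and that we show to hold for large domains of any shape. We then apply it to the kinetic equation of QSAPs, with no moment closure, and quantify the error made by gradient theories. Finally, we extend it to nonreciprocal mixtures and identify the obstruction to such an extension.

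{\it General framework.} Consider particles in $d$ dimensions that emit a signal $s=\sigma(\rho)$, with $\sigma'>0$, and respond to its average $u$ over a neighborhood. Neglecting noise, we take $\dot\rho=-\grad\cdot\vec J$ with
\begin{equation}\label{eq:model}
\vec J=-D(\rho,u)\grad\rho+\chi(\rho,u)\grad u;\qquad u=K*s .
\end{equation}
The functions $D>0$ and $\chi$ are smooth and otherwise arbitrary. They can describe motility regulation, taxis and local crowding, and need not derive from a free energy. The kernel $K$ is isotropic, has unit integral, and satisfies $\int(1+r)|K|\,d\vec r<\infty$. We write $k(x)$ for its integral over the coordinates transverse to $x$, and assume that $k$ is absolutely continuous with $\int(1+|x|)|k'|\,dx<\infty$. All profiles are taken to be bounded.

In a flux-free steady state, $d\rho=(\chi/D)\,du$ along every path in space. By uniqueness for ordinary differential equations, all points $(u(\vec r),\rho(\vec r))$ lie on one solution $\varrho(u)$ of $\varrho'=\chi/D$. Setting $S=\sigma\circ\varrho$, the flux-free states are thus the solutions of
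\begin{equation}\label{eq:fixed}
s=S(u),\qquad u=K*s .
\end{equation}
The function $S$ contains one integration constant, which plays the role of a chemical potential. For a flat interface between a gas at $x=-\infty$ and a liquid at $x=+\infty$, we have $u=s$ in both bulks, so that
\begin{equation}\label{eq:cond1}
S(u_g)=u_g,\qquad S(u_\ell)=u_\ell .
\end{equation}

The missing relation follows from the symmetry of $k$. Let $p(x)$ and $q(x)$ be bounded, with limits $p_\pm$ and $q_\pm$ at $\pm\infty$. In analogy with the Irving-Kirkwood stress~\cite{IK}, define
\begin{equation*}
Q(x)=-\!\int_0^\infty\!\! dz\,k'(z)\!\int_{x-z}^x\!\! dy\,[p(y)q(y+z)+q(y)p(y+z)].
\end{equation*}
Because $k'$ is odd,
\begin{equation*}
(k*q)'(x)=\int_0^\infty k'(z)[q(x-z)-q(x+z)]\,dz ,
\end{equation*}
and differentiating $Q$ gives $Q'=p\,(k*q)'+q\,(k*p)'$. Because $-\int_0^\infty zk'\,dz=1/2$, dominated convergence gives $Q(\pm\infty)=p_\pm q_\pm$. Hence
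\begin{equation}\label{eq:identity}
\int_{-\infty}^{\infty}[p\,(k*q)'+q\,(k*p)']\,dx=p_+q_+-p_-q_- .
\end{equation}
For $p=q=s$, this reads $\int s\,u'dx=(u_\ell^2-u_g^2)/2$. By Eq.~\eqref{eq:fixed}, the same integral equals $\int S(u)\,du$. Therefore
\begin{equation}\label{eq:cond2}
P(u_g)=P(u_\ell);\qquad P(u)\equiv\int^u[S(y)-y]\,dy .
\end{equation}
The graph of $S$ must thus enclose equal areas on the two sides of the diagonal. Equations~\eqref{eq:cond1} and~\eqref{eq:cond2} are three conditions on $u_g$, $u_\ell$ and the integration constant, and {\it none of them involves $K$}. We have not assumed that the profile is monotonic or that $K$ is positive. When $K$ is the Green function of a screened Laplacian, Eq.~\eqref{eq:fixed} becomes a differential equation and Eq.~\eqref{eq:cond2} is an instance of the area balance of Ref.~\cite{Weyer}.

More can be said in the bistable case relevant to MIPS. By this we mean that $K\ge0$, that $K>0$ near the origin, that $S'>0$, and that $S(u)-u$ has exactly three zeros $u_g<u_0<u_\ell$, separating intervals of signs $+,-,+,-$. Equation~\eqref{eq:cond2} is then also sufficient for a flat interface to exist. This is in essence the theorem of Ref.~\cite{EM}, and a short proof is given in the Supplemental Material (SM).

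In this case, flatness need not be assumed either. Consider any solution of Eq.~\eqref{eq:fixed}, in infinite space or in a periodic box. Suppose that $s$ is within $\delta$ of $u_g$ on one ball of radius $L$ and within $\delta$ of $u_\ell$ on another, with $\delta<\min(u_0-u_g,u_\ell-u_0)$. We prove in the SM that
\begin{equation}\label{eq:bound}
|P(u_\ell)-P(u_g)|\le (u_\ell-u_g)\,\delta+\frac{\xi d}{4L}\,(u_\ell-u_g)^2,
\end{equation}
where $\xi=\int rK\,d\vec r$. Macroscopic domains therefore obey the equal-area rule whatever their number and shape.

To connect with Ref.~\cite{Solon}, recall that it treats
\begin{equation}\label{eq:sg}
\vec J=-M\grad g;\quad g=g_0(\rho)+\lambda(\rho)|\grad\rho|^2-\kappa(\rho)\grad^2\rho .
\end{equation}
Every such theory with $\kappa>0$ is a limit of Eq.~\eqref{eq:model}. Indeed, choose $\sigma$ so that $\kappa\sigma''=-\lambda\sigma'$, take a narrow kernel with $K*s=s+\epsilon^2\grad^2s+O(\epsilon^4)$, and set
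\begin{equation}\label{eq:embed}
g=g_0(\rho)+\frac{\kappa(\rho)}{\epsilon^2\sigma'(\rho)}\,(s-u).
\end{equation}
This tends to Eq.~\eqref{eq:sg} as $\epsilon\to0$. On the curve $g=\bar g$, we have $s-u=\epsilon^2\sigma'(\bar g-g_0)/\kappa$. Since $s-u$ vanishes in both phases, $\int(s-u)\,du=\int(s-u)\,ds$, and Eq.~\eqref{eq:cond2} becomes
\begin{equation}\label{eq:old}
\int_{\rho_g}^{\rho_\ell}(g_0-\bar g)R'\,d\rho=0;\qquad R'=\frac{\sigma'^2}{\kappa}.
\end{equation}
This $R$ obeys $\kappa R''=-(2\lambda+\kappa')R'$, so that Eq.~\eqref{eq:old} is precisely the construction of Ref.~\cite{Solon}. The latter thus corresponds to a $g$ that is affine in $u$.

Nonlinear responses escape every truncation. Adding a small multiple of $(s-u)^{2j}$ to Eq.~\eqref{eq:embed} changes no term of $g$ with fewer than $4j$ gradients. Yet it displaces the curve $g=\bar g$ to one side while keeping its ends fixed, and so changes the area. No finite number of gradient coefficients therefore determines the binodals within the class~\eqref{eq:model}.

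{\it QSAPs.} We now take particles that move at speed $v(u)>0$ along a unit vector $\vec e$, with $u=K*\rho$. They reorient by rotational diffusion and tumbles, with a finite persistence time $\tau=[(d-1)D_r+\alpha]^{-1}$. When the sensing range contains many particles, their distribution $f(\vec r,\vec e,t)$ obeys the mean-field kinetic equation
\begin{equation}\label{eq:kin}
\partial_tf+\vec e\cdot\grad[v(u)f]=D_r\grad_{\vec e}^2f+\alpha(\langle f\rangle-f).
\end{equation}
Here $\langle\cdot\rangle$ is the average over $\vec e$, and $\rho=\langle f\rangle$. We make no approximation beyond Eq.~\eqref{eq:kin}.

It is well known that $f\propto1/v$ is stationary~\cite{Schnitzer,CatesRev}. There is no other steady state: multiplying the stationary equation by $\varphi=vf$ and averaging over $\vec e$ gives
\begin{equation*}
\tfrac12\grad\cdot\langle\vec e\,\varphi^2\rangle=-\frac{D_r\langle|\grad_{\vec e}\varphi|^2\rangle+\alpha\langle(\varphi-\langle\varphi\rangle)^2\rangle}{v}.
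\end{equation*}
The left side integrates to zero over a periodic box, or across a flat interface between isotropic phases. Hence $\varphi$ is isotropic. Equation~\eqref{eq:kin} then gives $\vec e\cdot\grad\varphi=0$ for all $\vec e$, so that $\varphi$ equals a constant $c$. This is Eq.~\eqref{eq:fixed} with $s=\rho$ and $S(u)=c/v(u)$. The binodals thus obey
\begin{equation}\label{eq:main}
\begin{gathered}
\rho_gv(\rho_g)=\rho_\ell v(\rho_\ell)=c,\\
c\int_{\rho_g}^{\rho_\ell}\frac{d\rho}{v(\rho)}=\frac{\rho_\ell^2-\rho_g^2}{2}.
\end{gathered}
\end{equation}
They do not depend on $K$, $d$, $D_r$ or $\alpha$, even when the persistence length exceeds the sensing range.

Suppose that $v'<0$ and that $\rho v(\rho)$ rises to a maximum $c_+$, falls to a minimum $c_-$, and then grows without bound. For $c_-<c<c_+$, the equation $\rho v=c$ has three roots. Only the outer two can satisfy Eq.~\eqref{eq:main}, since $c/v-\rho$ keeps its sign between adjacent roots. The area $\int_{\rho_g}^{\rho_\ell}(c/v-\rho)\,d\rho$ is negative at $c_-$ and positive at $c_+$, and its derivative with respect to $c$ is $\int_{\rho_g}^{\rho_\ell}d\rho/v>0$. Equation~\eqref{eq:main} thus has exactly one solution with $\rho_g<\rho_\ell$. The corresponding interface exists for every $K\ge0$ that is positive near the origin.

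A translational diffusivity $D_t$ can be included in the diffusion-drift description~\cite{Tailleur,CatesEPL}, which is appropriate for long sensing ranges~\cite{Burekovic}. The current is then
\begin{equation}\label{eq:dd}
\vec J=-\frac{\tau}{d}\,v(u)\grad[\rho v(u)]-D_t\grad\rho .
\end{equation}
This has the form~\eqref{eq:model}, and Eq.~\eqref{eq:main} holds with $v$ replaced by $(v^2+D_td/\tau)^{1/2}$. We set $D_t=0$ from now on.

Consider first the speed law simulated in Ref.~\cite{Solon},
\begin{equation*}
v(u)=v_0+\frac{v_1-v_0}{2}\Big[1+\tanh\frac{u-\rho_m}{L_f}\Big],\qquad v_1<v_0 .
\end{equation*}
With $z=e^{2(u-\rho_m)/L_f}$, one has $1/v=(1+z)/(v_0+v_1z)$. This is again a hyperbolic tangent:
\begin{equation*}
\begin{gathered}
\frac1{v(u)}=\frac{v_0+v_1}{2v_0v_1}\Big[1+\eta\tanh\frac{u-\rho_*}{L_f}\Big],\\
\eta=\frac{v_0-v_1}{v_0+v_1},\qquad \rho_*=\rho_m+\frac{L_f}{2}\ln\frac{v_0}{v_1}.
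\end{gathered}
\end{equation*}
For $c=2\rho_*v_0v_1/(v_0+v_1)$, the function $S(u)-u$ is odd about $\rho_*$, so that the two areas are equal. Writing $\rho=\rho_*(1+\eta m)$ turns Eq.~\eqref{eq:fixed} into $m=\tanh(\beta K*m)$, the mean-field equation of an Ising magnet with Kac interactions~\cite{DeMasi}. The binodals are those of the Curie-Weiss model:
\begin{equation}\label{eq:CW}
\rho_{\ell,g}=\rho_*(1\pm\eta m),\quad m=\tanh\beta m,\quad\beta=\frac{\eta\rho_*}{L_f}.
\end{equation}
This is the whole phase diagram. Indeed, $(\rho v)'$ has the sign of $1/v-\rho(1/v)'$, which is positive at $\rho=0$ and at infinity and has a single minimum, $(1-\beta)/v(\rho_*)$. There is thus no coexistence for $\beta\le1$, and the uniqueness shown above applies for $\beta>1$.

We can now assess the gradient theories. Both set $u=\rho+\epsilon^2\partial_x^2\rho$ and expand to first order in $\epsilon^2$. Reference~\cite{Solon} expands $g=\ln[\rho v(u)]$. Truncating the current~\eqref{eq:dd} instead, in the manner of Ref.~\cite{Burekovic}, amounts to expanding $[\rho v(u)]^2$, since $\rho J\propto\partial_x[\rho v(u)]^2$. In each case, we solve the flux-free condition for $\partial_x^2\rho$ and use $\int\partial_x^2\rho\,d\rho=0$. This gives, respectively,
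\begin{equation}\label{eq:trunc}
\int_{\rho_g}^{\rho_\ell}\frac{v}{v'}\ln\frac{\rho v}{c}\,d\rho=0,\qquad
\int_{\rho_g}^{\rho_\ell}\frac{\rho^2v^2-c^2}{\rho^2vv'}\,d\rho=0 .
\end{equation}

Near the critical point the truncation is very accurate. With $\psi=\ln(\rho v/c)$, the exact rule is $\int\rho(1-e^{-\psi})\,d\rho=0$, while that of Ref.~\cite{Solon} is $\int\rho\psi/(1-\rho\psi')\,d\rho=0$. At a generic critical point, $\psi=O(w^3)$ and $\psi'=O(w^2)$, where $w=\rho_\ell-\rho_g$. After integrating $\rho^2\psi\psi'$ by parts, the two integrals are $\int\rho(\psi-\psi^2/2)\,d\rho$ and $\int\rho(\psi-\psi^2)\,d\rho$, up to $O(w^8)$. The two values of $\ln c$ thus differ at order $w^6$, and the binodals at order $w^4$. This is consistent with the good agreement with simulations reported in Ref.~\cite{Solon}.

Far from the critical point, the factor $1/v'$ in Eq.~\eqref{eq:trunc} gives the most weight to the densities at which particles respond least. Consider the Hill law
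\begin{equation*}
v=v_1+\frac{v_0-v_1}{1+(\rho/\rho_m)^\nu},
\end{equation*}
and set $\rho_m=1$. The numerator of $(\rho v)'$ is quadratic in $\rho^\nu$, so that $\rho v$ has the shape assumed above for large $\nu$. At fixed $c\in(v_1,v_0)$, the three roots of $\rho v=c$ tend to $c/v_0$, $1$ and $c/v_1$ as $\nu\to\infty$. The exact area tends to $[(\rho_\ell-1)^2-(1-\rho_g)^2]/2$. By contrast,
\begin{equation*}
\frac1{|v'|}=\frac{\rho\,(\rho^{-\nu}+2+\rho^{\nu})}{\nu(v_0-v_1)},
\end{equation*}
so that the two lobes of either integral in Eq.~\eqref{eq:trunc} have sizes $(v_0/c)^{\nu+o(\nu)}$ and $(c/v_1)^{\nu+o(\nu)}$. All three conditions are monotonic in $c$, so these estimates locate their roots. Restoring $\rho_m$, we find
\begin{equation}\label{eq:hill}
\begin{aligned}
\tfrac12(\rho_g+\rho_\ell)&\to\rho_m&&\text{(exact)},\\
\sqrt{\rho_g\rho_\ell}&\to\rho_m&&\text{(truncated)},
\end{aligned}
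\end{equation}
with $\rho_\ell/\rho_g\to v_0/v_1$ in both cases. In this limit of a step response, which is also studied in Ref.~\cite{Fischer}, both gradient theories overestimate both binodals by the factor $(v_0+v_1)/(2\sqrt{v_0v_1})$. This factor is unbounded. A longer sensing range does not reduce it, because the range scales out of Eq.~\eqref{eq:fixed}.

{\it Mixtures.} We finally consider $n$ species. Each obeys Eq.~\eqref{eq:kin} with its own reorientation rates and its own speed law $v_a(u_a)$, where
\begin{equation}\label{eq:mix}
u_a=\sum_bA_{ab}\,K_{ab}*\rho_b,\qquad K_{ab}=K_{ba}.
\end{equation}
The kernels are normalized, and the sensing strengths $A_{ab}$ need not be symmetric. The argument following Eq.~\eqref{eq:kin} applies to each species, and gives $\rho_av_a(u_a)=c_a$.

Assume that $A$ is symmetrizable: $\pi_aA_{ab}=\pi_bA_{ba}$ for some nonzero weights $\pi_a$. Such weights are familiar from cross-diffusion systems~\cite{Jungel}, and as in Ref.~\cite{Greve} we allow them to have either sign. Symmetrizing in $a,b$ and using Eq.~\eqref{eq:identity}, we find across a flat interface
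\begin{equation*}
\sum_a\pi_a\int\rho_au_a'\,dx=\frac12\Big[\sum_{a,b}\pi_aA_{ab}\rho_a\rho_b\Big]_{-\infty}^{+\infty}.
\end{equation*}
Since $\rho_a=c_a/v_a(u_a)$, the generalized pressure
\begin{equation}\label{eq:Pmix}
P=\sum_a\pi_a\Big[c_a\int^{u_a}\frac{dy}{v_a(y)}-\frac{\rho_au_a}{2}\Big]
\end{equation}
is equal in the two phases. Together with the equality of the $c_a$, this gives $n+1$ exact conditions, as many as in an equilibrium mixture, and none involves the kernels.

These conditions apply to every binary mixture of the form~\eqref{eq:mix} with $A_{12}A_{21}\ne0$, by taking $\pi_1=A_{21}$ and $\pi_2=A_{12}$. This includes the case in which one species speeds up the other and is slowed down by it. They also apply to any number of species that share one signal, for which $A_{ab}=\pi_b$. The speed laws are arbitrary. By comparison, the mapping to equilibrium of Ref.~\cite{Dinelli} requires $\delta\ln v_a(\vec r)/\delta\rho_b(\vec r')$ to be symmetric, which for Eq.~\eqref{eq:mix} calls for exponential speed laws.

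Symmetrizability cannot be dropped. Let all $A_{ab}$ be positive, and let all pairs share one kernel $K$ that is positive everywhere. Weights exist if and only if every triple of species satisfies Kolmogorov's cycle condition, $A_{ab}A_{bc}A_{ca}=A_{ba}A_{cb}A_{ac}$. One can then take $\pi_a=A_{1a}/A_{a1}$. Suppose instead that the triple $1,2,3$ violates this condition. Give any other species a constant speed, so that it is uniform and only shifts the $u_a$ by constants. Let species $a=1,2,3$ slow down abruptly at a threshold $\theta_a$. In a steady state,
\begin{equation*}
\rho_a=\bar\rho_a+\Delta_a\sgn(u_a-\theta_a),\qquad 0<\Delta_a<\bar\rho_a .
\end{equation*}

Consider an interface between the phases $\bar\rho_a-\Delta_a$ and $\bar\rho_a+\Delta_a$, which lie strictly below and above the thresholds. Any such interface is monotonic (see SM), so that species $a$ jumps once, at some position $x_a$. Define $E(x)=2\int_0^xk$, an odd increasing bijection of the real line onto $(-1,1)$. The profile is stationary if and only if $u_a(x_a)=\theta_a$, that is,
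\begin{equation}\label{eq:lin}
\theta_a-\sum_bA_{ab}\bar\rho_b=\sum_bA_{ab}\Delta_b\,e_{ab},
\end{equation}
with $e_{ab}=E(x_a-x_b)=-e_{ba}$. These are three linear equations for $e_{12}$, $e_{23}$ and $e_{31}$, with determinant
\begin{equation*}
\Delta_1\Delta_2\Delta_3\,(A_{12}A_{23}A_{31}-A_{21}A_{32}A_{13})\ne0 .
\end{equation*}
The thresholds and the bulk densities therefore fix the $e_{ab}$, without reference to $K$. Suitable positions $x_a$ exist if and only if $|e_{ab}|<1$ and
\begin{equation}\label{eq:cycle}
E^{-1}(e_{12})+E^{-1}(e_{23})+E^{-1}(e_{31})=0 .
\end{equation}
This is the exact coexistence condition, and it contains the kernel.

Every triple $e_{ab}\in(-1,1)$ is reached by some choice of thresholds. If a second positive kernel $\tilde K$ gives the same condition~\eqref{eq:cycle}, then $F=\tilde E^{-1}\circ E$ obeys $F(x+y)=F(x)+F(y)$. Being continuous, $F$ is linear. An isotropic kernel is determined by its marginal $k$, as one sees in Fourier space, so $\tilde K$ is a dilation of $K$. Thus, {\it when a cycle is unbalanced, the phase diagram determines the kernel up to a change of scale}. The dependence on the kernel does not come from the discontinuity of the speed laws. We show in the SM that, unless $\tilde K$ is a dilation of $K$, there are smooth speed laws and two phases that coexist for $K$ but not for $\tilde K$.

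In summary, the phase equilibria of the nonlocal theories~\eqref{eq:model} follow from an equal-area rule that holds to all orders in gradients and contains the generalized thermodynamics of Ref.~\cite{Solon}. For QSAPs, it gives the exact mean-field binodals~\eqref{eq:main} from the speed law alone. For the mixtures~\eqref{eq:mix} with positive sensing strengths, a kernel-independent construction valid for all speed laws exists precisely when the cycle condition holds.

Our results concern noiseless steady states. We have not addressed their dynamical stability, and for mixtures the equality of the pressure~\eqref{eq:Pmix} is shown only to be necessary for a static interface. The theory does not cover pairwise collisions, the factorized speed laws of Ref.~\cite{Duan}, or translational diffusion at short sensing range, where the binodals do depend on that range~\cite{Burekovic}. For athermal QSAPs, however, truncation is no longer a source of error. The closed form~\eqref{eq:CW} should therefore be a useful baseline for measuring how fluctuations shift the phase boundaries.

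\section*{Supplemental Material}

{\it Existence of the interface.} Assume the bistable case and $P(u_g)=P(u_\ell)$. Then $P(u_0)<P(u_g)$. For $L>0$, define a map on profiles with values in $[u_g,u_\ell]$: the image of $s$ equals $u_g$ for $x<-L$, $S(k*s)$ for $|x|\le L$, and $u_\ell$ for $x>L$. This map preserves order and sends nondecreasing profiles to nondecreasing profiles. Start from the step equal to $u_g$ for $x\le L$ and to $u_\ell$ beyond. The iterates increase to a fixed point $s_L$.

Fix $y_0\in(u_g,u_0)$ and translate $s_L$ so that $(k*s_L)(0)=y_0$. By Helly's theorem, a subsequence converges pointwise as $L\to\infty$ to a nondecreasing $s$, and $u=k*s$ obeys $u(0)=y_0$. Along a further subsequence, the translated intervals $[-L,L]$ converge to an interval with ends $a<b$, at least one of which is infinite. They cannot escape altogether, because $s$ would then equal $u_g$ or $u_\ell$ everywhere. We have $s=S(u)$ on $(a,b)$, $s=u_g$ to its left, and $s=u_\ell$ to its right.

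The limits $u_\pm$ of $u$ are fixed points of $S$ on either side of $y_0$. Hence $u_-=u_g$ and $u_+\in\{u_0,u_\ell\}$. Equation~\eqref{eq:identity} gives
\begin{equation}\label{eq:defect}
P(u_+)-P(u_g)=\int[S(u)-s]\,u'\,dx .
\end{equation}
If $a$ is finite, the right side is $\int_{u_g}^{u(a)}[S(y)-u_g]\,dy$ and the left side is not positive. This forces $u(a)=u_g$. If $b$ is finite, the left side vanishes and the right side is $\int_{u(b)}^{u_\ell}[S(y)-u_\ell]\,dy$. This forces $u(b)=u_\ell$. In all cases, then, $s=S(u)$ on the whole line. Equation~\eqref{eq:defect} now gives $P(u_+)=P(u_g)$, so that $u_+=u_\ell$ and $s$ is the required interface.

{\it Domains of arbitrary shape.} We prove Eq.~\eqref{eq:bound} by the sliding method~\cite{BN}. A bounded solution of Eq.~\eqref{eq:fixed} is uniformly continuous. It obeys $\sup s\le S(\sup s)$ and $\inf s\ge S(\inf s)$, whence $u_g\le s\le u_\ell$. Suppose that $P(u_\ell)-P(u_g)$ exceeds the right side of Eq.~\eqref{eq:bound}. The opposite sign is treated by changing $s$ into $-s$. Let $B$ be the closed ball on which $s\ge u_\ell-\delta$.

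For profiles $\zeta$ equal to $u_g$ outside $B$, define
\begin{align*}
\Omega[\zeta]&=\int_BV(\zeta)+\frac14\iint K(\vec r-\vec r')[\zeta(\vec r)-\zeta(\vec r')]^2,\\
V(y)&=\int_{u_g}^y[S^{-1}(t)-t]\,dt .
\end{align*}
One has $V\ge0$ on $[u_g,u_0]$, $|V'|\le u_\ell-u_g$ on $[u_g,u_\ell]$, and $V(u_\ell)=P(u_g)-P(u_\ell)$. Let $\zeta_0=u_\ell-\delta$ on $B$. The cross-section of $B$ is at most half its surface, so that $|B\setminus(B+\vec z)|\le|\vec z|\,|B|\,d/(2L)$. Therefore
\begin{equation*}
\frac{\Omega[\zeta_0]}{|B|}\le V(u_\ell)+(u_\ell-u_g)\delta+\frac{\xi d}{4L}(u_\ell-u_g)^2<0 .
\end{equation*}

Now iterate $\zeta_{j+1}=\min[u_\ell-\delta,S(K*\zeta_j)]$ on $B$. The iterates decrease and stay above $u_g$. With $h=\zeta_j-\zeta_{j+1}\ge0$,
\begin{multline*}
\Omega[\zeta_j]-\Omega[\zeta_{j+1}]=\frac12\int h\,K*h\\
+\int_Bd\vec r\int_{\zeta_{j+1}}^{\zeta_j}[S^{-1}(t)-K*\zeta_j]\,dt .
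\end{multline*}
Both terms are nonnegative, since $\zeta_{j+1}=S(K*\zeta_j)$ wherever $h>0$. The limit $\zeta$ thus has $\Omega[\zeta]<0$, which requires $\max\zeta>u_0$. It is continuous on $B$, where it satisfies $\zeta\le S(K*\zeta)$.

The set of shifts $\vec a$ such that $s(\cdot+\vec a)\ge\zeta$ is closed and contains $\vec 0$. Suppose that, for such a shift, equality holds at some $\vec r\in B$. Then $K*[s(\cdot+\vec a)-\zeta]\le0$ at $\vec r$. Equality therefore holds almost everywhere in a neighborhood of $\vec r$ whose radius is fixed by $K$. After finitely many repetitions we reach a point outside $B$, where $s(\cdot+\vec a)=u_g$. The same argument, with the constant $u_g$ in place of $\zeta$, then gives $s\equiv u_g$, which is false. The inequality is thus strict on the compact set $B$, so that the set of shifts is also open. It is hence all of space, and $s\ge\max\zeta>u_0$ everywhere. This contradicts the presence of the gas ball.

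{\it Unbalanced mixtures.} Let each $\rho_a$ be a nondecreasing function of $u_a$, equal to $\bar\rho_a\mp\Delta_a$ below and above a closed window around $\theta_a$ that excludes the bulk values of $u_a$. The window may be a single point. In any interface, the densities then take their bulk values for $|x|>L$, for some $L$.

To prove monotonicity, let $t_*$ be the infimum of those $t>0$ for which $\rho_a(x+t')\ge\rho_a(x)$ for all $a$, $x$ and $t'\ge t$. Clearly $t_*\le2L$. If $t_*>0$, each difference $\rho_a(x+t_*)-\rho_a(x)$ is nonnegative almost everywhere and has integral $2\Delta_at_*>0$. Since $k$ and $A_{ab}$ are positive, $u_a(x+t_*)>u_a(x)$ for all $x$. On $[-L,L]$, this persists for all $t$ close to $t_*$, and gives $\rho_a(x+t)\ge\rho_a(x)$. The same inequality is automatic for $|x|>L$. This contradicts the definition of $t_*$, so $t_*=0$ and the profiles are nondecreasing.

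Now let $\tilde K$ not be a dilation of $K$. Choose positions $x_a$ such that $e_{ab}=E(x_a-x_b)$ violates Eq.~\eqref{eq:cycle} for $\tilde E$, and define $\theta_a$ by Eq.~\eqref{eq:lin}. Smooth each step monotonically over $|x-x_a|\le\epsilon$, and compute $u_a$ with the kernel $K$. Since $u_a'>0$, the relation $v_a(u_a(x))=c_a/\rho_a(x)$ defines smooth speed laws, which vary only within $O(\epsilon)$ of $\theta_a$. By construction, the phases $\bar\rho_a\pm\Delta_a$ coexist for $K$.

Suppose that they also coexist for $\tilde K$, along a sequence $\epsilon\to0$. The corresponding profiles are monotonic, so species $a$ varies on a single interval $I_a$, across which its signal rises by $O(\epsilon)$. The self-term alone contributes at least $A_{aa}\Delta_a\tilde E(|I_a|/2)$ to this rise, and the other terms are nonnegative. Hence $|I_a|\to0$. For any $\tilde x_a\in I_a$, the numbers $\tilde E(\tilde x_a-\tilde x_b)$ then solve Eq.~\eqref{eq:lin} up to $o(1)$. As the determinant is nonzero, they converge to $e_{ab}$. Equation~\eqref{eq:cycle} would thus hold for $\tilde E$, contrary to our choice.

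\end{document}
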